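\documentclass[11pt]{amsart}
\usepackage[totalwidth=440pt,totalheight=640pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\oQQ}{\overline{\QQ}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\HH}{\mathrm{H}}
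\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Gal}{\mathcal{G}\mathrm{al}}
\newcommand{\tlog}{\widetilde{\log}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\per}{periods}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Iterated exponentials and iterated periods]{Iterated exponentials of algebraic groups and iterated periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bertolin, Philippon, Saha and Saha deduced from their Relative Semi-abelian conjecture that the iterated exponentials and the iterated generalized logarithms of a semi-abelian variety over $\oQQ$ are algebraically independent. Under the same conjecture we add the quasi-periodic functions to the exponential tower, and we start both towers from any field of finite transcendence degree $d$. They then meet in a field of finite transcendence degree, over which they fall short of independence by at most $d$. This bound is optimal.

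Under the Generalized Period conjecture we prove the same for the exponentials of all algebraic groups and the periods of all varieties, both being allowed to vary along the towers. Unconditionally, we prove these statements above a fixed countable field, and the original statement over $\oQQ$ for all but countably many scalings of the exponential.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Waldschmidt asked whether, under Schanuel's conjecture, the numbers obtained from $\oQQ$ by iterating the exponential are algebraically independent from those obtained by iterating the logarithm. Cheng et al.\ \cite{C} showed that they are. Philippon, Saha and Saha \cite{PSS} proved the analogue for an abelian variety, and Bertolin, Philippon, Saha and Saha \cite{BPSS} for a semi-abelian variety. These papers fix one group, defined over $\oQQ$, and start both towers from $\oQQ$. For $\GG_m$ and for the $j$-function, Broudy and Eterovi\'c \cite{BE} allowed the special base fields generated by ``convenient'' tuples, and obtained unconditional results over certain countable fields.

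Our purpose is to remove the restrictions on the group and on the base field. We write $\overline F$ for the algebraic closure in $\CC$ of a sub-field $F$, $\td(F'/F)$ for a transcendence degree, and $\Gal(M)$ for the motivic Galois group of a motive $M$ in Nori's sense. The two conjectures involved are the following, the first of which is Andr\'e's \cite[\S23.4]{A04}.

\begin{conjecture}[Generalized Period conjecture]\label{GPC}
If $M$ is a motive over a sub-field $F$ of $\CC$, then $\td\big(F(\per(M))/\QQ\big)\geq\dim\Gal(M)$.
\end{conjecture}

\begin{conjecture}[Relative Semi-abelian conjecture \cite{BPSS}]\label{RSA}
Let $G_0$ be a semi-abelian variety over $\oQQ$ with period matrix $\Omega$, and let $M=[\ZZ^n\to G_0]$ be the 1-motive given by $R_1,\dots,R_n\in G_0(\CC)$. Then
\[
\td\big(\oQQ(R_1,\dots,R_n,\per(M))/\oQQ(\Omega)\big)\geq\dim\Gal(M)-\dim\Gal([0\to G_0]).
\]
\end{conjecture}

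In \cite{BPSS} the right-hand side is written $2\dim B_Q+\dim Z(1)$; the two expressions agree by \cite[\S4.2]{BPSS}. The periods of this $M$ are $1$, the entries of $\Omega$ and the generalized logarithms $\tlog_{G_0}(R_i)$.

Our towers depend on a class $\cS$ of semi-abelian varieties and a class $\cC$ of motives. We treat three cases together, each with its own hypothesis.
\begin{enumerate}
\item[(I)] $\cS$ consists of the powers of one semi-abelian variety $G_0$ over $\oQQ$, and $\cC$ of the 1-motives $[\ZZ^n\to G]$ with $G\in\cS$. The hypothesis is Conjecture \ref{RSA} for $G_0$.
\item[(II)] $\cS$ consists of all complex semi-abelian varieties, and $\cC$ of all complex 1-motives. The hypothesis is Conjecture \ref{GPC} for 1-motives.
\item[(III)] $\cS$ is as in (II), and $\cC$ consists of the finite direct sums of 1-motives and of motives $\HH^i(V,V')$, with $V$ any complex variety and $V'$ a closed subvariety. The hypothesis is Conjecture \ref{GPC}.
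\end{enumerate}
Let $G^\natural$ denote the universal vector extension of $G$. Given an algebraically closed field $K\subset\CC$, put $\cE_0=\cL_0=K$ and, for $n\geq1$,
\begin{align*}
\cE_n&=\overline{\cE_{n-1}\big(\exp_{G^\natural}(w):\ G\in\cS\text{ defined over }\cE_{n-1},\ w\in\Lie G^\natural(\cE_{n-1})\big)},\\
\cL_n&=\overline{\cL_{n-1}\big(\per(N):\ N\in\cC\text{ defined over }\cL_{n-1}\big)}.
\end{align*}
We set $\cE(K)=\bigcup_n\cE_n$ and $\cL(K)=\bigcup_n\cL_n$.

In case (I), $\cL(\oQQ)$ is the field $\cL$ of \cite{BPSS}. The field $\cE(\oQQ)$ contains their field $\cE$, and is also stable under the quasi-periodic functions of $G_0$, such as the Weierstrass $\zeta$-function. In cases (II) and (III), $\cE(K)$ is stable under the exponential of every algebraic group defined over it (Lemma \ref{allgroups}). For instance, it contains the values at $1$ of the functions $\wp$ and $\zeta$ with invariants $g_2=e$, $g_3=e^e$. On the other side, $\cL(\oQQ)$ contains the periods of $y^2=x(x-1)(x-\pi)$ in case (II), and also numbers like $\log\mathrm{Li}_3(1/\pi)$ in case (III).

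\begin{definition}
Two extensions $F_1,F_2\subset\CC$ of $F$ are \emph{algebraically independent} over $F$ if $\td(F_2(Z)/F_2)=\td(F(Z)/F)$ for every finite set $Z\subset F_1$.
\end{definition}

For $F$ algebraically closed this is equivalent to linear disjointness, and it implies $F_1\cap F_2=F$. Our main result is the following.

\begin{theorem}\label{Main}
In any one of the cases \textup{(I)}, \textup{(II)}, \textup{(III)}, assume the corresponding hypothesis.
\begin{enumerate}
\item The fields $\cE(\oQQ)$ and $\cL(\oQQ)$ are algebraically independent over $\oQQ$.
\item Let $K\subset\CC$ be any algebraically closed field of finite transcendence degree $d$ over $\QQ$. Then $I=\cE(K)\cap\cL(K)$ has finite transcendence degree, and for every finite set $Z\subset\cE(K)$
\begin{equation}\label{defect}
\td\big(\cL(K)(Z)/\cL(K)\big)\geq\td\big(I(Z)/I\big)-d.
\end{equation}
\item In cases \textup{(II)} and \textup{(III)}, and in case \textup{(I)} for $G_0=\GG_m$, assertion \textup{(2)} is optimal. For every $d$ there are $K$ and $Z$ giving equality in \eqref{defect}, and $\td(I/\QQ)$ is unbounded already for $d=1$.
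\end{enumerate}
\end{theorem}

Assertion (1) in case (I) contains the main theorem of \cite{BPSS}, under the same hypothesis. For $G_0=\GG_m$ the finiteness in (2) can be deduced from \cite{BE}, but \eqref{defect} appears to be new even there.

Without any conjecture we prove the next theorem. For $G_0$ over $\oQQ$ and $\lambda\in\CC^\times$, let $\cE^\lambda$ and $\cL^\lambda$ be the smallest algebraically closed sub-fields of $\CC$ stable under $r\mapsto\exp_{G_0}(\lambda r)$ and under all determinations of $\lambda^{-1}\tlog_{G_0}$, respectively. For $\lambda=1$ these are the two fields of \cite{BPSS}.

\begin{theorem}\label{Uncond}
There is a countable algebraically closed field $k_0\subset\CC$ with the following properties.
\begin{enumerate}
\item Let $K\supset k_0$ be algebraically closed with $\td(K/k_0)=d+1$, where $0\leq d<\infty$. In all three cases, $I=\cE(K)\cap\cL(K)$ has finite transcendence degree over $K$, and \eqref{defect} holds. If $d=0$, then $\cE(K)$ and $\cL(K)$ are algebraically independent over $K$.
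\item For every $G_0$ and every $\lambda\notin k_0$, the fields $\cE^\lambda$ and $\cL^\lambda$ are algebraically independent over $\oQQ$.
\end{enumerate}
\end{theorem}

We do not prove either conjecture, so Theorem \ref{Main} remains conditional here, as does the case $\lambda=1$. In December 2026 OpenAI announced a proof of Schanuel's conjecture and theorems on algebraic relations among periods, and Long and Le Blanc announced a relative Schanuel theorem over fields of periods. We know these works only through the accounts in \cite{F,X}, and we do not use them. Schanuel's conjecture is exactly the hypothesis of case (I) for $G_0=\GG_m$, so the announced proof would make that case unconditional.

\medskip

The proofs compare two ways in which a derivation of $\CC$ acts on a motive. Their difference is the connection form used in \cite{BCFN,BT} for functional transcendence; the use of derivations for Schanuel-type problems goes back to Ax \cite{Ax}, see also Kirby \cite{K}. Section \ref{sec:exp} introduces the generalized exponential, and Section \ref{sec:mot} the connection form. In Section \ref{sec:closed} we put the various hypotheses in a common shape. Theorem \ref{Main} is proved in Section \ref{sec:proof}. In Section \ref{sec:appl} we prove Theorem \ref{Uncond}, and we show that in cases (II) and (III) assertion (1) of Theorem \ref{Main} still holds when the Siegel modular functions are added to the exponential tower.

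\section{A generalized semi-abelian exponential}\label{sec:exp}

\subsection{The universal vector extension}
We refer to \cite[\S10.1]{D}. Let $G$ be a complex semi-abelian variety. Then $\Lie G^\natural=\HH_1(G,\CC)$. The projection to $\Lie G$ has the vector subgroup of $G^\natural$ as its kernel, and it is injective on $\HH_1(G,\RR)$.

\begin{lemma}\label{allgroups}
Let $F=\cE(K)$, in case \textup{(II)} or \textup{(III)}. For every algebraic group $\Gamma$ over $F$ and every $u\in\Lie\Gamma(F)$, we have $\exp_\Gamma(u)\in\Gamma(F)$.
\end{lemma}

\begin{proof}
The Zariski closure of $\exp_\Gamma(\CC u)$ is connected and commutative. It is the smallest algebraic subgroup whose Lie algebra contains $u$, so it is defined over $F$. We may thus assume that $\Gamma$ is a commutative extension of a semi-abelian variety $G$ by a vector group $V$. Then $\Gamma$ is a quotient of $G^\natural\times V$ over $F$.
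\end{proof}

Let $w\in\Lie G^\natural$ have image $r\in\Lie G$, and put $R^\natural=\exp_{G^\natural}(w)$, $R=\exp_G(r)$. We denote by $M_w$ the 1-motive $[\ZZ\to G]$, $1\mapsto R$. The pair $(1,r)$ is an element $\gamma_w$ of its Betti realization. The universal vector extension of $M_w$ is $[\ZZ\to G^\natural\times\GG_a]$, $1\mapsto(R^\natural,1)$. Hence the De Rham realization is $\Lie G^\natural\oplus\CC\varepsilon$, where $\varepsilon$ is the standard basis of $\Lie\GG_a$, and the comparison isomorphism gives
\begin{equation}\label{gamma}
\gamma_w=w+\varepsilon.
\end{equation}
The step $\Fil^0$ of the Hodge filtration is the kernel of the projection to $\Lie G$. It contains $\varepsilon$.

\subsection{Derivations}
Let $D_F$ be the $\CC$-vector space of derivations $\CC\to\CC$ that kill a sub-field $F$, and let $D=D_\QQ$. Every derivation $F\to\CC$ extends to $\CC$, and the common kernel of $D_F$ is $\overline F$. For $F\subset F'$ we have $\dim D_F/D_{F'}=\td(F'/F)$ as soon as one side is finite. If $E,L$ contain $F$ and $\td(E/F)$ is finite, the isomorphism $(D_E+D_L)/D_E\cong D_L/D_{EL}$ gives
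\begin{equation}\label{count}
\dim D_F/(D_E+D_L)=\td(E/F)-\td(EL/L).
\end{equation}

Let $\Gamma$ be a commutative algebraic group over $F$, $P\in\Gamma(\CC)$ and $\partial\in D_F$. Applying $\partial$ to the coordinates of $P$ gives a tangent vector at $P$. Its translate to the origin is the logarithmic derivative $\ell_\partial(P)\in\Lie\Gamma$. It commutes with homomorphisms defined over $F$, and it vanishes if and only if $\partial$ kills $F(P)$.

\section{Motives and derivations}\label{sec:mot}

\subsection{Relative motivic Galois groups}
We work in Nori's tannakian category of motives over $\CC$ with rational coefficients \cite{HM}. A motive $M$ has a Betti realization $M_B$, which is a mixed Hodge structure, and we identify $M_\CC=M_B\otimes\CC$ with the De Rham realization. If $M$ is defined over $F$, its periods are the coordinates of the Betti classes in an $F$-rational De Rham basis. For vectors and endomorphisms of $M_\CC$, the words \emph{real} and \emph{defined over $\QQ$} always refer to $M_B$.

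Let $\cT$ be a class of motives and $\langle\cT\rangle$ the tannakian sub-category that it generates. In the Tannaka group of all motives, consider the normal subgroup acting trivially on $\cT$. It acts trivially on a motive exactly when this motive lies in $\langle\cT\rangle$. Its image $\Gal(M/\cT)$ in $\mathrm{GL}(M_B)$ is normal in $\Gal(M)$. We denote by $\fg(M/\cT)$ its complexified Lie algebra, and put $\fg(M)=\fg(M/\emptyset)$. These spaces are defined over $\QQ$. Restriction $\fg(M\oplus N/\cT)\to\fg(M/\cT)$ is surjective, and
\begin{equation}\label{add}
\dim\fg(M\oplus N/\cT)=\dim\fg(M/\cT)+\dim\fg(N/\cT\cup\{M\}).
\end{equation}

\subsection{The connection form}
Spread $M$ out to a family over a smooth $\oQQ$-variety $S$, so that $M$ is the fibre at some $s\in S(\CC)$. The De Rham bundle carries the Gauss--Manin connection. It is integrable and algebraic over $\oQQ$, and the Betti classes are horizontal. Pulling it back by $s$, we get operators $\nabla_\partial$ on $M_\CC$, depending $\CC$-linearly on $\partial\in D$, with
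\[
\nabla_\partial(cv)=\partial(c)v+c\nabla_\partial v,\qquad[\nabla_\partial,\nabla_{\partial'}]=\nabla_{[\partial,\partial']}.
\]
They are compatible with morphisms of pairs, boundary maps and K\"unneth isomorphisms. By the universal property of Nori's category, they are therefore functorial in $M$ and compatible with tensor products. We set
\[
\kappa_M(\partial)=\nabla_\partial-1\otimes\partial\ \in\End_\CC(M_\CC),
\]
and drop the index $M$ when it is clear.

Thus $\kappa(\partial)$ is a tensor derivation of the complexified Betti functor, and so are its real and imaginary parts. A tensor derivation is a tangent vector to the Tannaka group at the identity. Hence
\begin{equation}\label{tannaka}
\text{a tensor derivation that vanishes on $\cT$ takes its value on $M$ in $\fg(M/\cT)$.}
\end{equation}
Integrability reads
\begin{equation}\label{MC}
\kappa([\partial,\partial'])=\partial\big(\kappa(\partial')\big)-\partial'\big(\kappa(\partial)\big)+[\kappa(\partial),\kappa(\partial')],
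\end{equation}
where derivations act on matrix entries in a Betti basis.

The last part of the next lemma is a form of Manin's classical computation, cf.\ \cite{BP}.

\begin{lemma}\label{basic}
Let $\partial\in D_F$.
\begin{enumerate}
\item[(a)] If $M$ is defined over $F$, then $\kappa_M(\partial)=0$ if and only if $\partial$ kills the periods of $M$.
\item[(b)] If the members of $\cT$ are defined over $F$, then $\nabla_\partial$ preserves the Hodge filtration of every object of $\langle\cT\rangle$.
\item[(c)] If $G$ is defined over $F$ and $w$ is any complex point of $\Lie G^\natural$, then in $M_w$
\[
\nabla_\partial\varepsilon=-\ell_\partial(R^\natural),\qquad\kappa(\partial)\gamma_w=\partial w-\ell_\partial(R^\natural),
\]
where $\partial w$ is computed in an $F$-basis of $\Lie G^\natural$.
\end{enumerate}
\end{lemma}

\begin{proof}
On a motive defined over $F$, the operator $\nabla_\partial$ acts by applying $\partial$ to the coordinates in an $F$-rational De Rham basis. Also $\kappa(\partial)\gamma=\nabla_\partial\gamma$ for $\gamma\in M_B$. This gives (a). It gives (b) for the members of $\cT$, because their Hodge filtration is $F$-rational. The property in (b) passes to sums, tensor products, duals and sub-quotients.

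For (c), let $R^\natural$ vary over the $F$-variety $G^\natural$. The De Rham bundle of the resulting family is trivial with fibre $\Lie G^\natural\oplus\CC\varepsilon$. The constant sections of $\Lie G^\natural$ are horizontal, and by \eqref{gamma} so is $\log_{G^\natural}+\varepsilon$. Hence $\nabla\varepsilon$ is minus the Maurer--Cartan form of $G^\natural$. This is the first formula, and the second follows from \eqref{gamma}.
\end{proof}

We next prove a statement of Kummer type, in the tradition of Ribet, Bertrand and Andr\'e.

\begin{lemma}\label{kummer}
Let $F$ be algebraically closed. Let $G$ and the members of $\cT$ be defined over $F$, with $[0\to G]\in\langle\cT\rangle$, and let $w$ be a complex point of $\Lie G^\natural$.
\begin{enumerate}
\item[(a)] We have $\fg(M_w/\cT)\gamma_w=\HH_1(G',\CC)$ for a semi-abelian subvariety $G'\subset G$, and the image of $R$ in $G/G'$ is $F$-rational.
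\item[(b)] Suppose that $w$ is $F$-rational, and let $\partial\in D_F$. If $\kappa(\partial)\gamma_w$ is real, or if $G$ is a torus, then $\kappa(\partial)\gamma_w\in\fg(M_w/\cT)\gamma_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $H=\HH_1(G,\QQ)$, viewed as a sub-motive of $M_w$. The quotient $M_w/H$ is the unit motive. So every $\xi\in\fg(M_w/\cT)$ has its image in $H_\CC$, and it kills $H_\CC$ by assumption. For $\sigma\in\Gal(M_w)(\CC)$ we have $\sigma^{-1}\gamma_w\equiv\gamma_w$ modulo $H_\CC$, whence $\sigma(\xi\gamma_w)=(\sigma\xi\sigma^{-1})\gamma_w$. By normality, $\fg(M_w/\cT)\gamma_w=H'_\CC$ for a sub-motive $H'$ of $H$. By \cite[10.1.3]{D}, $H'=\HH_1(G',\QQ)$ for a semi-abelian subvariety $G'$. Being the Zariski closure of its torsion, $G'$ is defined over any algebraically closed field of definition of $G$.

The group $\Gal(M_w/\cT)$ is unipotent, hence connected, so it acts trivially on $M_w/H'$. Thus $M_w/H'\in\langle\cT\rangle$. For every $\partial\in D_F$, Lemma \ref{basic}(b),(c) now gives
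\[
\ell_\partial(R^\natural)=-\nabla_\partial\varepsilon\in\Fil^0+H'_\CC.
\]
So $\ell_\partial(R^\natural)$ maps to $0$ in $\Lie(G/G')$, and the image of $R$ in $G/G'$ is $F$-rational.

(b) Here $\kappa(\partial)\gamma_w=-\ell_\partial(R^\natural)$, which maps to $0$ in $\Lie(G/G')$. The map $\HH_1(G/G',\CC)\to\Lie(G/G')$ is injective on real vectors, and is injective if $G$ is a torus. In both situations $\kappa(\partial)\gamma_w\in H'_\CC$.
\end{proof}

\subsection{Chains}
An \emph{exponential chain} over an algebraically closed field $K$ is a finite sequence $K=E_0\subset\dots\subset E_a$ with $E_i=\overline{E_{i-1}(\exp_{G_i^\natural}w_i)}$, where $G_i\in\cS$ and $w_i\in\Lie G_i^\natural$ are defined over $E_{i-1}$. We write $M_i=M_{w_i}$ and $\gamma_i=\gamma_{w_i}$. The motive $M_i\in\cC$ is defined over $E_i$.

A \emph{period chain} is a finite sequence $K=L_0\subset\dots\subset L_b$ with $L_j=\overline{L_{j-1}(\per(N_j))}$, where $N_j\in\cC$ is defined over $L_{j-1}$.

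A chain over $K$ gives a chain over any larger algebraically closed field, with the same motives. In particular chains can be concatenated, and $\cE(K)$ and $\cL(K)$ are the directed unions of the ends of the chains of each kind. For $\partial\in D_K$, Lemma \ref{basic} and induction give
\begin{equation}\label{chains}
\begin{aligned}
\partial\in D_{E_i}&\iff\kappa(\partial)\gamma_1=0,\ \dots,\ \kappa(\partial)\gamma_i=0,\\
\partial\in D_{L_j}&\iff\kappa_{N_1}(\partial)=0,\ \dots,\ \kappa_{N_j}(\partial)=0.
\end{aligned}
\end{equation}

\section{Relative forms of the period conjecture}\label{sec:closed}

\subsection{Closed pairs}
We say that an algebraically closed field $F$ \emph{splits} a motive if the motive is defined over $F$ and its periods lie in $F$. The following notion is a motivic version of the strong sub-fields of Hrushovski and Zilber (see \cite{K}) and of the convenient tuples of \cite{BE}.

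\begin{definition}
Let $k$ be a countable algebraically closed field and $\cT$ a class of motives split by $k$. The pair $(k,\cT)$ is \emph{closed} if $\td(F/k)\geq\dim\fg(X/\cT)$ for every $X\in\cC$ and every $F\supset k$ that splits $X$.
\end{definition}

By Lemma \ref{basic}(a) and \eqref{tannaka}, we have $\kappa_X(D_k)\subset\fg(X/\cT)$ whenever $k$ splits the members of $\cT$.

\begin{lemma}\label{hyp}
Under the hypothesis of case \textup{(II)} or \textup{(III)}, the pair $(\oQQ,\emptyset)$ is closed. Under that of case \textup{(I)}, the pair $\big(\overline{\QQ(\Omega)},\{[0\to G_0]\}\big)$ is closed.
\end{lemma}

\begin{proof}
The first claim holds because extending the base field to $\CC$ cannot enlarge a motivic Galois group. For 1-motives over an algebraically closed field it does not change the group, which is the Mumford--Tate group \cite{A21}. A 1-motive $[\ZZ^n\to G_0^m]$ generates the same tannakian category, and the same field of periods, as the 1-motive $[\ZZ^{nm}\to G_0]$ formed from the components of its points. So the second claim follows from Conjecture \ref{RSA} and \eqref{add}.
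\end{proof}

\begin{lemma}\label{closed}
Let $(k,\cT)$ be closed, and let $F\supset k$ be algebraically closed.
\begin{enumerate}
\item[(a)] Let $X\in\cC$ be defined over $F$, and suppose that every $\partial\in D_k$ with $\kappa_X(\partial)=0$ kills $F$. Put $F'=\overline{F(\per(X))}$. Then $\kappa_X(D_k)=\fg(X/\cT)$, and $(F',\cT\cup\{X\})$ is closed.
\item[(b)] If $\td(F/k)$ is finite, there is a closed pair $(k',\cT')$ with $F\subset k'$ and $\td(k'/k)$ finite.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma \ref{basic}(a), the kernel of $\kappa_X$ on $D_k$ is $D_{F'}$. Hence
\[
\td(F'/k)=\dim\kappa_X(D_k)\leq\dim\fg(X/\cT)\leq\td(F'/k),
\]
and equality holds throughout. If $F''\supset F'$ splits $Y\in\cC$, it splits $X\oplus Y$. Then \eqref{add} gives $\td(F''/F')\geq\dim\fg(Y/\cT\cup\{X\})$.

(b) Consider all $X\in\cC$ and all fields $k'\supset F$ that split $X$ and have finite transcendence degree over $k$. Choose them so as to minimize the non-negative integer $\td(k'/k)-\dim\fg(X/\cT)$. By minimality and \eqref{add}, the pair $(k',\cT\cup\{X\})$ is closed.
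\end{proof}

\subsection{Closed pairs without conjectures}
In this subsection $\cC$ is the class of case (III), which contains the other two. Let $k\subset\CC$ be algebraically closed. Any $X\in\cC$ is the fibre, at a $k$-generic point $s$, of a family over a smooth irreducible $k$-variety $S$. After shrinking $S$, the family defines an admissible variation of mixed Hodge structures whose De Rham bundle is trivial over $k$. A De Rham basis and a Betti basis then give the graph of the period matrix,
\[
\Pi:\widetilde S\longrightarrow S(\CC)\times\mathrm{GL}_n(\CC),
\]
defined on the universal cover of $S(\CC)$. Let $\mu$ be the dimension of the Zariski closure of the monodromy group. We use two known theorems.
\begin{itemize}
\item (Ax--Schanuel for periods, Bakker--Tsimerman \cite{BT}.) If $U\subset\widetilde S$ is an irreducible analytic subset with Zariski dense image in $S$, then the Zariski closure of $\Pi(U)$ has dimension at least $\dim U+\mu$.
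\item (Nori, Ayoub; see \cite[Th\'eor\`eme 2.57]{Ay}, \cite{CG} and \cite{BT}.) The kernel of the map from the motivic Galois group of $k(S)$ to that of $k$ acts on $X_B$ through the Zariski closure of the monodromy group.
\end{itemize}

\begin{proposition}\label{k0}
There is a countable algebraically closed field $k_0$ that splits the class $\cT_0$ of all members of $\cC$ defined over $k_0$, and such that $(\overline{k_0(\lambda)},\cT_0)$ is closed for every $\lambda\notin k_0$.
\end{proposition}

\begin{proof}
Over a countable algebraically closed field $k$ there are countably many maps $\Pi$ as above, and countably many $k$-subvarieties $W\subset S\times\mathrm{GL}_n$. Each $\Pi^{-1}(W)$ has countably many irreducible components. Choose a countable dense subset of each component, adjoin to $k$ the coordinates of the images of all these points, and take the algebraic closure. Starting from $\oQQ$, repeat this operation, and let $k_0$ be the union of the resulting sequence of fields. Taking for $S$ a point shows that $k_0$ splits $\cT_0$.

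Let $F\supsetneq k_0$ split $X\in\cC$. We must show that $\td(F/k_0)\geq\dim\fg(X/\cT_0)+1$. Take $S,s,\Pi$ as above, with $k=k_0$ and $s\in S(F)$. Since $\cT_0$ generates the category of motives over $k_0$, the second theorem gives $\dim\fg(X/\cT_0)\leq\mu$. If $\dim S=0$, we are done.

Otherwise, lift $s$ to $\tilde s\in\widetilde S$, and let $W$ be the locus over $k_0$ of the $F$-rational point $\Pi(\tilde s)$. Let $U$ be a component of $\Pi^{-1}(W)$ through $\tilde s$. The family, its De Rham basis and $W$ are defined at a finite stage of the construction, so the $k_0$-points are dense in $\Pi(U)$. The Zariski closure of $\Pi(U)$ is thus defined over $k_0$. It contains $\Pi(\tilde s)$, so it is $W$. In particular $U$ has Zariski dense image in $S$, and $\dim U\geq1$. The first theorem gives $\td(F/k_0)\geq\dim W\geq\mu+1$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

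\subsection{Independence over a closed pair}
The main step is to correct a derivation, one exponential at a time, until it kills a given chain. We keep its connection form real throughout, which is what allows us to handle the vector extensions.

\begin{proposition}\label{extend}
Let $(k,\cT)$ be closed, and let $K\subset k$ be an algebraically closed field over which the members of $\cT$ are defined. Let $\partial\in D_K$ be such that $\kappa_T(\partial)$ is real for all $T\in\cT$. Then, for every exponential chain $K=E_0\subset\dots\subset E_a$, we have $\partial\in D_k+D_{E_a}$.
\end{proposition}

\begin{proof}
Put $X=M_1\oplus\dots\oplus M_a$. By \eqref{chains}, Lemma \ref{closed}(a) applies with $F=\overline{kE_a}$ and gives
\begin{equation}\label{onto}
\kappa_X(D_k)=\fg(X/\cT).
\end{equation}
The imaginary part of $\kappa(\partial)$ vanishes on $\cT$, so its value on $X$ lies in $\fg(X/\cT)$ by \eqref{tannaka}. After subtracting an element of $D_k$ from $\partial$, we may therefore assume that $\kappa_X(\partial)$ is real.

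Suppose now that $\partial$ kills $E_{i-1}$ and that $\kappa_X(\partial)$ is real. The members of
\[
\cT'=\cT\cup\{M_1,\dots,M_{i-1},[0\to G_i]\}
\]
are defined over $E_{i-1}$. By Lemma \ref{kummer}(b) there is $\xi\in\fg(X/\cT')$ with $\xi\gamma_i=\kappa(\partial)\gamma_i$. Replacing $\xi$ by its real part, we may take it real. By \eqref{onto}, $\xi=\kappa_X(\partial')$ for some $\partial'\in D_k$. Since $\xi$ kills $\gamma_1,\dots,\gamma_{i-1}$, the derivation $\partial-\partial'$ kills $E_i$ by \eqref{chains}. Moreover $\kappa_X(\partial-\partial')$ is real, so we conclude by induction on $i$.
\end{proof}

\begin{theorem}\label{indep}
If $(k,\cT)$ is closed, then $\cE(k)$ and $\cL(k)$ are algebraically independent over $k$.
\end{theorem}

\begin{proof}
Let $E$ be the end of an exponential chain over $k$, and let $k=L_0\subset\dots\subset L_b$ be a period chain. Put $\cT^{(j)}=\cT\cup\{N_1,\dots,N_j\}$. By Lemma \ref{closed}(a) and induction, $(L_j,\cT^{(j)})$ is closed, and $\kappa_{N_j}$ induces an isomorphism
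\[
D_{L_{j-1}}/D_{L_j}\cong\fg(N_j/\cT^{(j-1)}).
\]
The target is defined over $\QQ$. So the source is spanned by derivations $\partial$ with $\kappa_{N_j}(\partial)$ real. For these, $\kappa(\partial)$ also vanishes on $\cT^{(j-1)}$.

The members of $\cT^{(j)}$ are defined over $L_{j-1}$. Proposition \ref{extend}, applied to $(L_j,\cT^{(j)})$ with $K=L_{j-1}$, thus yields $D_{L_{j-1}}=D_{L_j}+D_{EL_{j-1}}$. By \eqref{count}, $\td(EL_j/L_j)=\td(EL_{j-1}/L_{j-1})$. This holds for every $j$, so $\td(EL_b/L_b)=\td(E/k)$.
\end{proof}

Together with Lemma \ref{hyp}, this proves Theorem \ref{Main}(1) in cases (II) and (III).

\subsection{Descent to the algebraic numbers}
In case (I) we have so far independence over $\overline{\QQ(\Omega)}$. We now descend to $\oQQ$. The same argument will serve for Theorem \ref{Uncond}.

\begin{proposition}\label{descent}
Let $G_0$ be a semi-abelian variety over $\oQQ$.
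\begin{enumerate}
\item[(a)] Under the hypothesis of case \textup{(I)}, the fields $\cE(\oQQ)$ and $k=\overline{\QQ(\Omega)}$ are algebraically independent over $\oQQ$.
\item[(b)] If $\lambda\notin k_0$, the fields $\cE^\lambda$ and $k=\overline{k_0(\lambda)}$ are algebraically independent over $\oQQ$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (a) put $\lambda=1$, $k_1=\oQQ$ and $\cT=\{[0\to G_0]\}$. In (b) put $k_1=k_0$ and $\cT=\cT_0$. In both, $(k,\cT)$ is closed and the members of $\cT$ are defined over $k_1$.

It suffices to treat a field $E_n$ built as follows: $E_0=\oQQ$ and $E_i=\overline{E_{i-1}(P_i)}$, where $w_i\in\Lie G_0^\natural(E_{i-1})$, and $P_i$ is $\exp_{G_0^\natural}(\lambda w_i)$ in (a) and the image of this point in $G_0$ in (b). By induction on $n$ we may assume that $E_{n-1}\cap k=\oQQ$.

Put $G=G_0^n$ and $w=\lambda(w_1,\dots,w_n)$. By Lemma \ref{basic}(c), a derivation $\partial\in D_k$ with $\kappa(\partial)\gamma_w=0$ kills $E_1,\dots,E_n$ in turn. Lemmas \ref{closed}(a) and \ref{kummer}(a) therefore give
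\begin{equation}\label{image}
\kappa(D_k)\gamma_w=\HH_1(G',\CC)
\end{equation}
for a semi-abelian subvariety $G'\subset G$ over $\oQQ$. They also show that $\exp_{G/G'}(\lambda v)$ is $k_1$-rational, where $v$ is the image of $(w_1,\dots,w_n)$ in $\Lie(G/G')$. Projecting the formula of Lemma \ref{basic}(c) to $\Lie(G/G')$, we get $\partial(\lambda v)=0$ for all $\partial\in D_k$. So $v$ is rational over $E_{n-1}\cap k=\oQQ$.

(a) By Lang's theorem \cite{L}, the exponential of a non-zero algebraic tangent vector of a semi-abelian variety over $\oQQ$ is not an algebraic point. Hence $v=0$. The image of $w$ in $\Lie(G/G')^\natural$ then lies in the vector subgroup, on which the exponential is the identity. By Lemma \ref{basic}(c), $\kappa(\partial)\gamma_w\in\HH_1(G',\CC)$ for every $\partial\in D$. Now \eqref{image} and \eqref{chains} give $D=D_k+D_{E_n}$, and we conclude by \eqref{count}.

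(b) The coordinates of $\lambda v$ are periods of a 1-motive over $k_0$, so they lie in $k_0$. As $\lambda\notin k_0$, we get $v=0$. Thus $(P_1,\dots,P_n)\in G'$, and $\td(E_n/\QQ)\leq\dim G'$. On the other hand, send $\partial\in D_k$ to the image of $\kappa(\partial)\gamma_w$ in $\Lie G$. This map has image $\Lie G'$ by \eqref{image}, and it vanishes on $D_{kE_n}$ by Lemma \ref{basic}(c). Hence $\td(kE_n/k)\geq\dim G'$.
\end{proof}

In case (I), let $k=\overline{\QQ(\Omega)}$. A finite subset of $\cE(\oQQ)$ has the same transcendence degree over $\oQQ$ as over $k$, by (a). It has the same over $\cL(k)\supset\cL(\oQQ)$, by Theorem \ref{indep}. This completes the proof of Theorem \ref{Main}(1).

\subsection{Arbitrary base fields}
By Lemma \ref{hyp}, the next result contains Theorem \ref{Main}(2).

\begin{theorem}\label{general}
Let $(k,\cT)$ be closed, and let $K$ be algebraically closed with $\td(kK/k)\leq d<\infty$. Assume that $k$ lies in the end of a period chain over $K$. Then $I=\cE(K)\cap\cL(K)$ has finite transcendence degree over $K$, and \eqref{defect} holds.
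\end{theorem}

\begin{proof}
Lemma \ref{closed}(b) gives a closed pair $(k',\cT')$ with $kK\subset k'$ and $\td(k'/k)$ finite. By Theorem \ref{indep}, $I\subset\cE(k')\cap\cL(k')=k'$. Since $\td(kK/K)$ is finite, so is $\td(I/K)$.

Given a finite set $Z\subset\cE(K)$, we can therefore choose an exponential chain over $K$ with end $E\supset I(Z)$, and a period chain with end $L\supset Ik$. We take the latter so long that $Z$ has the same transcendence degree over $L$ as over $\cL(K)$. Note that $E\cap L=I$. By \eqref{count}, it is enough to prove
\begin{equation}\label{goal}
\dim D_I/(D_E+D_L)\leq d.
\end{equation}

Let $X$ be the direct sum of all the $M_i$ and $N_j$, and let $\kappa=\kappa_X$. Put
\[
\fh=\{\xi\in\fg(X):\xi\gamma_i=0\text{ for all }i\},\qquad\fn=\fg(X/\cT\cup\{N_1,\dots,N_b\}).
\]
By \eqref{chains}, \eqref{tannaka} and the inclusion $k\subset L$,
\begin{equation}\label{preimages}
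D_E=D_K\cap\kappa^{-1}(\fh),\qquad D_L=D_K\cap\kappa^{-1}(\fn).
\end{equation}
The kernel of $\kappa$ on $D_K$ is thus $D_F$, where $F=\overline{EL(\per(X))}$. Since $(k,\cT)$ is closed,
\[
\dim\kappa(D_{kK})=\td(F/kK)\geq\dim\fg(X/\cT)-d.
\]
Both $\kappa(D_{kK})$ and $\fn$ lie in $\fg(X/\cT)$, and their intersection is $\kappa(D_L)$. Hence $\kappa(D_L)$ has codimension at most $d$ in $\fn$.

Now $\fh$ is a sub-algebra and $\fn$ is an ideal of $\fg(X)$, and both are defined over $\QQ$. So $\fh+\fn$ is a sub-algebra, and it is stable under the action of $D$ on matrix entries. By \eqref{MC}, the space $D_I\cap\kappa^{-1}(\fh+\fn)$ is stable under brackets. It contains $D_E$ and $D_L$, so it is all of $D_I$ by Lemma \ref{bracket} below. Thus $\kappa$ induces a linear map
\[
D_I/(D_E+D_L)\longrightarrow(\fh+\fn)/(\fh+\kappa(D_L)),
\]
whose target has dimension at most $d$. This map is injective: if $\kappa(\partial)-\kappa(\partial')\in\fh$ with $\partial'\in D_L$, then $\partial-\partial'\in D_E$ by \eqref{preimages}. This proves \eqref{goal}.
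\end{proof}

It remains to prove the lemma just used. The second half of its proof is a known argument on automorphism groups of fields, cf.\ \cite{R}.

\begin{lemma}\label{bracket}
Let $E,L\subset\CC$ be countable algebraically closed fields of finite transcendence degree over $I=E\cap L$. Let $\cD\subset D_I$ be a $\CC$-subspace that is stable under brackets and contains $D_E$ and $D_L$. Then $\cD=D_I$.
\end{lemma}

\begin{proof}
Let $t=(t_1,\dots,t_r)$ be a transcendence basis of $E$ over $I$. The map $\partial\mapsto\partial t$ identifies $D_I/D_E$ with $\CC^r$. Let $V$ be the image of $\cD$. For $\partial'\in D_E$ we have $[\partial',\partial]t=\partial'(\partial t)$, so $V$ is stable under $D_E$ acting on coordinates. Applying $\partial'$ to a vector of the reduced echelon basis of $V$ gives a vector of $V$ with zero pivot coordinates, hence zero. So this basis has entries in $E$.

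For $\sigma\in\Aut(\CC/E)$ and $\partial\in\cD$, it follows that $(\sigma\partial\sigma^{-1})t=\sigma(\partial t)\in V$. Thus $\sigma$ normalizes $\cD$, and the same holds for $\Aut(\CC/L)$. Hence $\cD\supset D_{\sigma E}$ for all $\sigma$ in the group $\Sigma$ generated by these two groups.

Let $m$ be the maximum, over $\sigma\in\Sigma$, of the transcendence degrees of $\sigma t$ over $E$ and over $L$. Take $\sigma$ attaining it over one of the two fields. After composing with an automorphism fixing that field, we may assume that $\sigma t$ has transcendence degree $m$ over $\overline{EL}$. By maximality it then has transcendence degree $m$ over both $E$ and $L$. Its locus over $\overline{EL}$ is thus defined over $E$ and over $L$. The smallest field of definition of this locus therefore lies in $I$, and $m=\td(I(\sigma t)/I)=r$. So $\sigma E$ and $E$ are algebraically independent over $I$. By \eqref{count}, $D_I=D_{\sigma E}+D_E\subset\cD$.
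\end{proof}

\subsection{Optimality}
We prove Theorem \ref{Main}(3). In the cases listed there, $\cS$ contains the powers of $\GG_m$, Schanuel's conjecture holds \cite{B}, and $(\oQQ,\emptyset)$ is closed. In case (I) the last point follows from Lemma \ref{hyp} and the transcendence of $\pi$.

Let $e_0=1$, $e_{i+1}=\exp(e_i)$ and $K=\overline{\QQ(e_n)}$. The numbers $e_1,\dots,e_n$ are algebraically independent by Schanuel's conjecture, and they all lie in $I$. Hence $\td(I/\QQ)$ is unbounded for $d=1$.

Now let $d\geq1$; equality for $d=0$ is trivial. Choose real algebraic numbers $a_1,\dots,a_{2d}$ that are linearly independent over $\QQ$, and put $x_\nu=e^{a_\nu}$. Let $y_1=2\pi\ii$, and let $y_2,\dots,y_{2d}$ be the real logarithms of distinct primes. By Schanuel's conjecture, the $4d$ numbers $x_\nu,y_\nu$ are algebraically independent. Put
\[
k=\overline{\QQ(x,y)},\qquad K=\overline{\QQ(x_\nu y_\nu+x_{\nu+d}y_{\nu+d}:1\leq\nu\leq d)}.
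\]
Then $\td(K/\QQ)=d$. The set $Z=\{x_1,\dots,x_{2d}\}\subset\cE(K)$ has transcendence degree $2d$ over $K$, and at most $d$ over $\cL(K)$. So it suffices to show that $I=K$.

Consider the 1-motives $M=M_a$ and $N=M_y$ for the group $\GG_m^{2d}$. By Lemma \ref{basic}(c),
\begin{equation}\label{toric}
\kappa(\partial)\gamma_a=-(\partial x_\nu/x_\nu)_\nu,\qquad\kappa(\partial)\gamma_y=(\partial y_\nu)_\nu.
\end{equation}
On $\HH_1(\GG_m^{2d},\QQ)=(2\pi\ii\QQ)^{2d}$, the map $\kappa(\partial)$ is multiplication by $\partial y_1/y_1$. By Lemma \ref{closed}(a), the pair $(k,\{M\oplus N\})$ is closed, so $I\subset k$ by Theorem \ref{indep}. For $1\leq\nu\leq d$, consider the derivations of $k$ over $K$
\[
\alpha_\nu=x_{\nu+d}\frac{\partial}{\partial y_\nu}-x_\nu\frac{\partial}{\partial y_{\nu+d}},\qquad
\beta_\nu=y_{\nu+d}\frac{\partial}{\partial x_\nu}-y_\nu\frac{\partial}{\partial x_{\nu+d}}.
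\]
Their bracket is
\[
[\alpha_\nu,\beta_\nu]=\sum_{\rho\in\{\nu,\nu+d\}}\Big(y_\rho\frac{\partial}{\partial y_\rho}-x_\rho\frac{\partial}{\partial x_\rho}\Big).
\]
The $3d$ derivations $\alpha_\nu,\beta_\nu,[\alpha_\nu,\beta_\nu]$ are linearly independent, and $\td(k/K)=3d$. So their common kernel is $K$, and it remains to see that $\alpha_\nu$ and $\beta_\nu$ kill $I$.

Let $\partial\in D$ extend $\ii\alpha_\nu$. It kills $\overline{K(x)}$, over which $M\oplus N$ is defined. Since the $x_\rho$ are real, \eqref{toric} and the sentence following it show that $\kappa_{M\oplus N}(\partial)$ is real. By Proposition \ref{extend}, $\partial\in D_k+D_E$ for the end $E$ of any exponential chain over $\overline{K(x)}$. Hence $\alpha_\nu$ kills $k\cap\cE(K)$.

Next let $K=L_0\subset\dots\subset L_b$ be a period chain. We show by induction on $j$ that $\beta_\nu$ extends to an element of $D_{L_j}$. Let $\partial\in D_{L_{j-1}}$ extend it, and put $\cT'=\{N,N_1,\dots,N_j\}$ and $X=M\oplus N\oplus N_1\oplus\dots\oplus N_j$. The members of $\cT'$ are defined over $L_{j-1}$. The toric case of Lemma \ref{kummer}(b) gives $\xi\in\fg(X/\cT')$ with $\xi\gamma_a=\kappa(\partial)\gamma_a$. A derivation on which $\kappa_X$ vanishes kills $k$ by \eqref{toric}, and then $L_j$ by \eqref{chains}. So Lemma \ref{closed}(a), applied to $(\oQQ,\emptyset)$, provides $\partial'\in D$ with $\kappa_X(\partial')=\xi$. By \eqref{toric}, $\partial'$ extends $\beta_\nu$. It thus kills $K$, and then $L_j$ by \eqref{chains}. Hence $\beta_\nu$ kills $k\cap\cL(K)$, and Theorem \ref{Main} is proved. \qed

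\section{Applications}\label{sec:appl}

\subsection{The unconditional theorem}

\begin{proof}[Proof of Theorem \ref{Uncond}]
Take $k_0$ as in Proposition \ref{k0}. For (1), choose $\lambda\in K\setminus k_0$ and put $k=\overline{k_0(\lambda)}$. The pair $(k,\cT_0)$ is closed in all three cases, and $\td(K/k)=d$. So Theorem \ref{general} applies. If $d=0$, then $K=k$ and Theorem \ref{indep} applies.

For (2), again put $k=\overline{k_0(\lambda)}$. Then $\cE^\lambda\subset\cE(k)$ and $\cL^\lambda\subset\cL(k)$. By Proposition \ref{descent}(b) and Theorem \ref{indep}, a finite subset of $\cE^\lambda$ has the same transcendence degree over $\oQQ$, over $k$ and over $\cL(k)$.
\end{proof}

\begin{remark}
Infinitely many values of $\lambda$ must be excluded in Theorem \ref{Uncond}(2). Take $G_0=\GG_m$, and let $\lambda\neq2\pi\ii$ be one of the infinitely many solutions of $\lambda e^\lambda=2\pi\ii$. Then $e^\lambda=2\pi\ii/\lambda$ lies in $\cE^\lambda\cap\cL^\lambda$, and it is transcendental by the Gelfond--Schneider theorem.
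\end{remark}

\subsection{Modular functions}
Let $J_g$ be the map from the Siegel upper half-space to the moduli space of principally polarized abelian varieties of dimension $g$, so that $J_1=j$. Let $\cE^+(K)$ be the smallest algebraically closed field containing $K$ that is stable under the exponentials of all algebraic groups defined over it and under all the maps $J_g$.

\begin{theorem}
In case \textup{(II)} or \textup{(III)}, if $(k,\cT)$ is closed, then $\cE^+(k)$ and $\cL(k)$ are algebraically independent over $k$. This applies to $k=\oQQ$ under the hypothesis of the case, and unconditionally to $k=\overline{k_0(\lambda)}$ for $\lambda\notin k_0$.
\end{theorem}

\begin{proof}
We allow in exponential chains the further steps $E_i=\overline{E_{i-1}(J_g(\tau))}$, where $\tau$ has entries in $E_{i-1}$. For such a step put $M_i=[0\to A_\tau]$, with $A_\tau=\CC^g/(\ZZ^g+\tau\ZZ^g)$. This motive is defined over $E_i$. It suffices to extend Proposition \ref{extend} to these chains, since Theorem \ref{indep} then follows as before.

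Let $\partial\in D_{E_{i-1}}$. In a Betti basis the Hodge filtration of $M_i$ is defined over $\QQ(\tau)$, so $1\otimes\partial$ preserves it. The Kodaira--Spencer map of the fine moduli space of level $3$ is injective, so $\nabla_\partial$ preserves it if and only if $\partial$ kills $E_i$. The condition replacing $\kappa(\partial)\gamma_i=0$ in \eqref{chains} is therefore
\[
\kappa_{M_i}(\partial)\in\Fil^0\End(M_i).
\]
In particular \eqref{onto} still holds. Put $\cT'=\cT\cup\{M_1,\dots,M_{i-1}\}$ and $\fn=\fg(M_i/\cT')$. To carry out the induction in Proposition \ref{extend}, we only need a real $\xi\in\fn$ with $\kappa_{M_i}(\partial)-\xi\in\Fil^0$. Such a $\xi$ lifts to a real element of $\fg(X/\cT')$.

Let $Y$ be a motive given by a faithful representation of $\Gal(M_i)/\Gal(M_i/\cT')$. Its Hodge filtration is preserved by $1\otimes\partial$ because $Y\in\langle M_i\rangle$, and by $\nabla_\partial$ because $Y\in\langle\cT'\rangle$. Hence $\kappa_Y(\partial)\in\Fil^0\End(Y)$. The map $\fg(M_i)\to\End(Y)$ comes from a morphism of Hodge structures, has kernel $\fn$, and sends $\kappa_{M_i}(\partial)$ to $\kappa_Y(\partial)$. By strictness, $\kappa_{M_i}(\partial)\in\fn+\Fil^0\fg(M_i)$. Finally $\fn$ is pure of weight $0$, so each of its elements is the sum of a real element and an element of $\Fil^0\fn$. This provides $\xi$.
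\end{proof}

\begin{thebibliography}{99}
\bibitem{A04} Y. Andr\'e, \emph{Une introduction aux motifs}, Panoramas et Synth\`eses 17, Soc. Math. France, 2004.
\bibitem{A21} Y. Andr\'e, A note on 1-motives, \emph{Int. Math. Res. Not.} (2021), 2074--2080.
\bibitem{Ax} J. Ax, On Schanuel's conjectures, \emph{Ann. of Math.} 93 (1971), 252--268.
\bibitem{Ay} J. Ayoub, L'alg\`ebre de Hopf et les groupes de Galois motiviques d'un corps de caract\'eristique nulle, II, \emph{J. Reine Angew. Math.} 693 (2014), 151--226.
\bibitem{BT} B. Bakker, J. Tsimerman, Functional transcendence of periods and the geometric Andr\'e--Grothendieck period conjecture, arXiv:2208.05182.
\bibitem{B} C. Bertolin, P\'eriodes de 1-motifs et transcendance, \emph{J. Number Theory} 97 (2002), 204--221.
\bibitem{BPSS} C. Bertolin, P. Philippon, B. Saha, E. Saha, Semi-abelian analogues of Schanuel Conjecture and applications, arXiv:2010.15170.
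\bibitem{BP} D. Bertrand, A. Pillay, A Lindemann--Weierstrass theorem for semi-abelian varieties over function fields, \emph{J. Amer. Math. Soc.} 23 (2010), 491--533.
\bibitem{BCFN} D. Bl\'azquez-Sanz, G. Casale, J. Freitag, J. Nagloo, A differential approach to Ax--Schanuel, I, arXiv:2102.03384.
\bibitem{BE} I. A. Broudy, S. Eterovi\'c, Schanuel type conjectures and disjointness, arXiv:2211.09556.
\bibitem{C} C. Cheng, B. Dietel, M. Herblot, J. Huang, H. Krieger, D. Marques, J. Mason, M. Mereb, S. R. Wilson, Some consequences of Schanuel's conjecture, \emph{J. Number Theory} 129 (2009), 1464--1467.
\bibitem{CG} U. Choudhury, M. Gallauer, An isomorphism of motivic Galois groups, \emph{Adv. Math.} 313 (2017), 470--536.
\bibitem{D} P. Deligne, Th\'eorie de Hodge III, \emph{Publ. Math. IH\'ES} 44 (1974), 5--77.
\bibitem{F} P. Feng, Arithmetic tensor geometry and the cost of sharing information, arXiv:2612.21913.
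\bibitem{HM} A. Huber, S. M\"uller-Stach, \emph{Periods and Nori motives}, Springer, 2017.
\bibitem{K} J. Kirby, Exponential algebraicity in exponential fields, \emph{Bull. London Math. Soc.} 42 (2010), 879--890.
\bibitem{L} S. Lang, Transcendental points on group varieties, \emph{Topology} 1 (1962), 313--318.
\bibitem{X} Li Xiang, Joint algebraic independence of Gamma values, prime logarithms, odd zeta and even beta values, arXiv:2612.21001.
\bibitem{PSS} P. Philippon, B. Saha, E. Saha, An abelian analogue of Schanuel's conjecture and applications, arXiv:1811.05167.
\bibitem{R} M. Rovinsky, Motives and admissible representations of automorphism groups of fields, \emph{Math. Z.} 249 (2005), 163--221.
\end{thebibliography}

\end{document}
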